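\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bt}{\mathbf t}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\bf Energy cascades with every power law\\ in a single Hamiltonian system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biasi and G\'erard constructed two families of fully resonant Hamiltonian systems in which a power-law spectrum $n^\gamma$ forms in finite time, one with $\gamma=-3/2$ and one with $\gamma=-5/2$. They asked whether one system can develop several power laws. We construct a single locally well-posed system with phase-coherent finite-time cascades for every real $\gamma$ and every algebraic rate of collapse. These cascades form a condensate whenever $\gamma\ge-2$, which is the full range allowed by energy conservation. The couplings exceed polynomial growth by as little as one wishes, and they grow polynomially if only a bounded set of exponents and inverse rates is required. For $-2<\gamma<0$ we also give explicit systems whose couplings come arbitrarily close to the growth threshold for global regularity.
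\end{abstract}

\section{Introduction}

In the kinetic theory of waves, the exponent of a cascade can be read off from the scaling of the interactions. No such rule is known for cascades driven by aligned phases, where the few solvable examples have produced only a short list of exponents. This paper shows that the resonant Hamiltonian structure puts no restriction on the exponent, and that even a fixed set of couplings need not select one.

\subsection{Fully resonant Hamiltonian systems}

We consider the equations
\begin{equation}\label{eq:res}
i\dot\alpha_n=\sum_{\substack{m,k,j\ge0\\ n+m=k+j}}C_{nmkj}\,\bar\alpha_m\alpha_k\alpha_j,\qquad n\ge0.
\end{equation}
The couplings are real, constant in time, and symmetric under $n\leftrightarrow m$, $k\leftrightarrow j$ and $(n,m)\leftrightarrow(k,j)$. Thus $i\dot\alpha_n=\partial\mathcal H/\partial\bar\alpha_n$ with $\mathcal H=\frac12\sum C_{nmkj}\bar\alpha_n\bar\alpha_m\alpha_k\alpha_j$. The particle number $N=\sum|\alpha_n|^2$ and the energy $E=\sum n|\alpha_n|^2$ are conserved. We call $M=n+m$ the \emph{level} of an interaction. We write $\jb n=1+|n|$, and $H^\xi=(\sum\jb n^{2\xi}|\alpha_n|^2)^{1/2}$ for the Sobolev norms.

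The couplings have \emph{order} $\kappa\in\R$ if
\begin{equation}\label{eq:order}
|C_{nmkj}|\lesssim\jb{n+m}\,\jb{\mathfrak m}^{\kappa},
\end{equation}
where $\mathfrak m$ is the second smallest of the four indices. This allows any polynomial growth, provided that two low modes act on the high ones at most like a first-order operator. Systems of finite order are locally well-posed in Sobolev spaces (section~\ref{sec:lwp}). The Z- and Y-Hamiltonians of \cite{BG} have orders $-3/4$ and $-1/4$.

\subsection{Energy cascades}

We use the notion of cascade from \cite{BG}, in a uniform version. A solution on $[0,T)$, $T<\infty$, is a \emph{finite-time $\gamma$-cascade} if some Sobolev norm is unbounded and
\begin{equation}\label{eq:casc}
|\alpha_n(t)|^2=(1+o(1))\,c(t)^2\,n^\gamma\,x(t)^n\quad\text{as }n\to\infty,\text{ uniformly in }t\in[0,T).
\end{equation}
Here $c>0$ and $x\in(0,1)$ are continuous, and $x(t)\to1$ as $t\to T$. In particular, the initial spectrum decays exponentially.

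The analytic study of such solutions began with the cubic Szeg\H o equation \cite{GG}, whose deformations have $0$-cascades in infinite time \cite{Xu,BE}. Power laws forming in finite time were seen numerically in \cite{BMR}. The first exact example, with $\gamma=-3/2$, is due to Biasi \cite{B}. Biasi and G\'erard \cite{BG} extended it to the Z-family and found the Y-family, with $\gamma=-5/2$.

All these exact solutions lie on invariant manifolds of the form $\alpha_0=b$, $\alpha_{n\ge1}=f_ncp^{n-1}$. Biasi, Cownden, Evnin and Iturbe Jabaloyes \cite{BCEI} recently constructed systems with such a manifold systematically, and showed that most couplings may be taken at random. They describe three types of cascades on the manifold. The two that occur in finite time again have $\gamma=-3/2$ and $\gamma=-5/2$. The discussion in \cite{BG} asks whether a system can develop a variety of power laws, and how the power laws depend on the couplings. These questions are our subject.

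\subsection{Condensation}

Following \cite{B,BG}, a solution with $E>0$ \emph{condenses} if $|\alpha_n(t)|^2\to N\delta_{n0}$ as $t\to T$. All particles then gather in the lowest mode, while all the energy escapes to infinite frequency. In the works above, this happens in finite time only for $\gamma=-3/2$.

\section{Main results}

\subsection{Results on cascades with arbitrary exponent}

\begin{theorem}\label{th:main}
\emph{(a)} Let $\kappa_M\ge0$ be any sequence tending to infinity. There is a system \eqref{eq:res} with $|C_{nmkj}|\lesssim\jb{n+m}^{\kappa_{n+m}}$ that has, for every $\gamma\in\R$ and every $z>0$, a finite-time $\gamma$-cascade with
\begin{equation}\label{eq:main}
\alpha_n(t)=\big(1+O(n^{-1/2})\big)\,c(t)\,n^{\gamma/2}x(t)^{n/2},\qquad 1-x(t)\asymp(T-t)^z,
\end{equation}
for large $n$, uniformly in $t$. If $\gamma\ge-2$, this solution condenses. If $\gamma<-2$, then $c(t)$ has a positive limit $c(T)$, so that $|\alpha_n(T)|^2\sim c(T)^2n^\gamma$.

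\emph{(b)} For every $R>0$ there is a system of finite order, hence with polynomially bounded couplings, that has such cascades for all $|\gamma|\le R$ and $z\ge1/R$.

These systems are locally well-posed in a Banach space that contains all exponentially decaying sequences.
\end{theorem}

Formula \eqref{eq:main} concerns the complex amplitudes, so the phases are asymptotically aligned. For $\gamma>-2$ the proof gives $c^2\asymp(1-x)^{\gamma+2}$. Summing the spectrum then yields
\[
H^{\xi}\asymp(T-t)^{z(\frac12-\xi)}\quad\big(\gamma>-2,\ \xi>\tfrac12\big),\qquad
H^\xi\asymp(T-t)^{-z(\xi+\frac{\gamma+1}2)}\quad\big(\gamma<-2,\ \xi>-\tfrac{\gamma+1}2\big).
\]
For comparison, the Z-cascades of \cite{BG} have $(\gamma,z)=(-3/2,4)$, and the Y-cascades have $(-5/2,2)$ or $(-5/2,4)$.

The next statement shows that the condensation range in Theorem~\ref{th:main} is optimal, and that no system of finite order can satisfy part (a).

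\begin{proposition}\label{pr:obs}
A condensing $\gamma$-cascade has $\gamma\ge-2$. If a system of order $\kappa$ has a finite-time $\gamma$-cascade, then $\kappa>-1$ and $\gamma>-4-2\kappa$.
\end{proposition}

\subsection{Results on condensation with minimal couplings}

New exponents do not require large couplings. In an interval around $-3/2$ they occur at every order not excluded by Proposition~\ref{pr:obs}, including orders below that of the Z-Hamiltonians.

\begin{theorem}\label{th:min}
Let $-2<\gamma<0$. A system of order $\kappa$ with a condensing finite-time $\gamma$-cascade exists if and only if $\kappa>-1$. For such $\kappa$ the couplings can be given by explicit generating functions, and the cascade has the exact form $\alpha_n(t)=g_nc(t)x(t)^{n/2}$ for $n\ge4$, with constants $g_n>0$.
\end{theorem}

Both theorems are proved by prescribing the solutions and solving for the couplings. The idea of designing a nonlinearity, within given conservation laws, so that it carries out a chosen evolution is familiar from Tao's work \cite{Tao1,Tao2}. The difficulty here is that each coupling enters four equations. In Theorem~\ref{th:main}, moreover, the same couplings must serve a continuum of solutions, each of which occupies all the high modes.

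\section{Local well-posedness and obstructions}\label{sec:lwp}

Put $W_a=\sum\jb n^a|\alpha_n|$. The first part of the next proposition uses the energy method, as in \cite{BG}.

\begin{proposition}\label{pr:lwp}
\emph{(i)} Suppose the couplings have order $\kappa$, and let $\xi>\frac32+\max(\kappa,0)$. Every datum with $H^\xi<\infty$ has a unique local solution with bounded $H^\xi$ norm. Rapidly decaying solutions satisfy
\begin{equation}\label{eq:energy}
\Big|\frac{d}{dt}(H^\xi)^2\Big|\lesssim W_0\,W_{1+\kappa}\,(H^\xi)^2 .
\end{equation}
\emph{(ii)} Suppose the couplings of level $M$ are bounded by $e^{o(\log^2M)}$ and vanish unless three of their indices are at least $M/4$. Then \eqref{eq:res} is locally well-posed for the norm $\sup_ne^{\log^2(2+n)}|\alpha_n|$.
\end{proposition}

\begin{proof}
(i) By symmetry,
\[
\frac d{dt}(H^\xi)^2=\frac12\,\mathrm{Im}\sum\big(\jb n^{2\xi}+\jb m^{2\xi}-\jb k^{2\xi}-\jb j^{2\xi}\big)C_{nmkj}\bar\alpha_n\bar\alpha_m\alpha_k\alpha_j .
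\]
To estimate a term we may assume $n\ge k\ge j\ge m$. Then $n-k\le j$ and $n\le2k$, so its coefficient is $O(\jb n^\xi\jb k^\xi\jb j^{1+\kappa})$. The Cauchy--Schwarz inequality gives \eqref{eq:energy}, also for Galerkin truncations. Since $W_0+W_{1+\kappa}\lesssim H^\xi$, the truncations are bounded on a common time interval. A subsequence converges to a solution by the Arzel\`a--Ascoli theorem.

For two solutions $\alpha,\alpha'$ put $d=\alpha-\alpha'$ and $a=\alpha'+sd$. Then
\[
\frac d{dt}\|d\|_{\ell^2}^2=2\,\mathrm{Im}\int_0^1\sum C_{nmkj}\big(2\bar d_n\bar a_md_ka_j+\bar d_n\bar d_ma_ka_j\big)\,ds .
\]
The first sum is real. In the second, $|C_{nmkj}|\lesssim\jb{\max(k,j)}^{1+\max(\kappa,0)}$, so that sum is $O(\|d\|_{\ell^2}^2)$. Uniqueness follows.

(ii) Every term of level $M$ on the right of \eqref{eq:res} has two factors with index at least $M/4$. Moreover
\[
\sum_{M\ge n}(M+1)e^{o(\log^2M)}e^{-2\log^2(2+M/4)}\lesssim e^{-\log^2(2+n)}.
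\]
So the vector field is a bounded cubic map, and the Cauchy--Lipschitz theorem applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:obs}]
Conservation of $N$ and \eqref{eq:casc} for one large $n$ show that $c$ is bounded. Hence $|\alpha_n(t)|^2\lesssim\jb n^\gamma$ uniformly in $t$. If $\gamma<-2$ and the solution condenses, dominated convergence gives $E=0$, a contradiction.

Let $\xi$ be large, and split the sums $W_a$ at $n=H^\xi$, as in \cite{BrG}. If $\kappa\le-1$, the system also has order $-1$, and conservation of $N+E$ gives $W_0^2\lesssim\log(2+H^\xi)$. If $\kappa>-1$ and $\gamma\le-4-2\kappa$, then $|\alpha_n|\lesssim\jb n^{-2-\kappa}$. This gives $W_0\lesssim1$ and $W_{1+\kappa}\lesssim\log(2+H^\xi)$. In both cases \eqref{eq:energy} and Gronwall's inequality bound every Sobolev norm on $[0,T)$, so there is no cascade.
\end{proof}

\section{The universal system: $\gamma$-cascades for every $\gamma$}\label{sec:univ}

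We look for solutions $\alpha_n\propto x^{n/2}\beta_n(x,\eta)$, where $x=x(t)$ and $\eta\in\mathbb T^5$ is a constant that selects the cascade. The $\beta_n$ follow a power law, up to small corrections that store monomials in $x$ and $e^{i\eta_j}$. Quadratic forms in the modes can read these monomials. This allows constant couplings to produce forces that depend on $x$ and $\eta$ in a prescribed way.

\subsection{Notation and approximation of the parameters}

Fix a nondecreasing function $\omega\ge1$ with $\omega(2L)\le2\omega(L)$ and $\omega(L)=o(\log L)$. For part (b) of Theorem~\ref{th:main} take $\omega\equiv R+2$. For part (a) take $\omega\to\infty$ with $\omega(L)=o(\kappa_L)$. A quantity is \emph{moderate} if it is at most $C(2+L)^{C\omega(L)}$, where $L$ is the relevant index or level and $C$ is a constant.

Let $\cP$ be the ring of complex Laurent polynomials in $x,e^{i\eta_1},\dots,e^{i\eta_5}$. Conjugation treats $x$ and $\eta$ as real. A \emph{monomial} is an element $i^kx^ae^{ib\cdot\eta}$. For $u\in\cP$, let $\deg_xu$ and $\deg u$ be the largest values of $|a|$ and $|b|_\infty$ that occur in $u$. The norm of a polynomial, or of a quadratic form, is the sum of the moduli of its coefficients. Put $D_0=x\partial_x$ and $D_j=\partial_{\eta_j}$ for $1\le j\le5$.

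A Laurent series $\sum_L\varphi_L(\eta)x^L$, with finitely many negative powers, is \emph{slow} if its coefficients are trigonometric polynomials of moderate norm and of degree $O(\jb L^{1/100})$. Slow series converge for $0<x<1$. They form an algebra that is stable under conjugation and under each $D_j$. Put
\[
\Delta(L)=KL^{1/100},
\]
where $K$ is a large constant. \emph{All degree bounds written $O(L^{1/100})$ below have constants independent of $K$}, and we take $K$ so large that they are at most $0.2\Delta(L)$. Bounds on norms may depend on $K$.

\begin{lemma}\label{le:approx}
To each $y\in\R^5$ with $|y|_\infty\le\sup\omega$ one can assign $\eta(y)\in\mathbb T^5$ with the following property. Let $\varphi$ be entire on $\C^5$ and real on $\R^5$, with $|\varphi(y)|\le(2+L)^{C(1+|y|)}$ on $\C^5$. Then there is a real trigonometric polynomial $[\varphi]_L$, of moderate norm and degree $O(L^{1/100})$, such that for every $y$ as above and every $k$,
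\[
[\varphi]_L(\eta(y))=\varphi(y)+O_{y,k}(\jb L^{-k}).
\]
For fixed $C$ the estimates are uniform in $\varphi$.
\end{lemma}

\begin{proof}
We first choose real trigonometric polynomials $Y_L$ in one variable, of degree at most $L^{1/200}$ and with $|Y_L|\le\omega(L)+2$. If $\omega$ is constant, take $Y_L=\omega\cos$.

Otherwise, for each integer $m$, choose a smooth periodic function bounded by $m+1$ that equals $\tan(\vartheta/2)$ where $|\tan(\vartheta/2)|\le m$. Its Fourier sum of degree $\lfloor L^{1/200}\rfloor$ approximates it within $L^{-m}$ once $L\ge L_m$. Let $Y_L$ be this sum for $m=m(L)\le\omega(L)$, where $m(L)\to\infty$ so slowly that $L\ge L_{m(L)}$ for large $L$. In both cases there is $\eta=\eta(y)$ with $Y_L(\eta_j)=y_j+O(L^{-k})$ for all $j$ and $k$.

For large $L$, let $[\varphi]_L$ be the Taylor polynomial of $\varphi$ of degree $\lfloor\log^3L\rfloor$, evaluated at $(Y_L(\eta_j))_j$. For the remaining $L$ put $[\varphi]_L=0$. By Cauchy's estimates on the polydisc of radius $\log L$, the Taylor remainder on $|y|_\infty\le\omega(L)+2$ is at most $2^{-\log^3L}L^{O(\log L)}$. Also $\varphi$ is moderate on this set, and its Lipschitz constant near a fixed $y$ is polynomial in $L$. The assertions follow.
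\end{proof}

\subsection{The high modes}

Divide the modes $n\ge80$ into \emph{blocks} $[80s^2,80(s+1)^2)$, $s\ge1$. Divide each block into \emph{groups} of $80$ consecutive modes, and each group into eight \emph{cells} of $10$ consecutive modes. On the block starting at $L$ put
\[
g=[\,y_2L^{y_1/2}\,]_L,\qquad\varepsilon=L^{-\omega(L)}.
\]
The group starting at $n$ receives a \emph{label} $\mu$. This is either $0$ or a monomial with $\deg_x\mu\le1050$ and $\deg\mu\le\Delta(n)$. We take $\mu=0$ if $n<10^4$. The cells of the group, numbered $0,\dots,7$, carry the \emph{symbols}
\[
\nu=\lambda_lx^{-10l}\mu\ \ (\text{cell }l),\qquad\nu=\lambda_lx^{-10l-20}\bar\mu\ \ (\text{cell }4+l),\qquad(\lambda_0,\dots,\lambda_3)=(1,-3,3,-1).
\]
On a cell with first mode $k$ and symbol $\nu$, define
\begin{equation}\label{eq:beta}
\beta_k=\beta_{k+2}=g,\qquad\beta_{k+1}=g+\varepsilon,\qquad\beta_{k+3}=\dots=\beta_{k+9}=g+\varepsilon\nu .
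\end{equation}

A \emph{form of level $M$} is a quadratic form $V=\sum_{k+j=M}V_{kj}X_kX_j$ with constant real coefficients $V_{kj}=V_{jk}$. Its \emph{value} is $V(\beta)$. It is \emph{central} if it involves only indices in $[M/4,3M/4]$.

\begin{lemma}\label{le:read}
The labels can be chosen so that the following hold for all large $M$.

\emph{(i)} Let $\nu,\nu'$ be monomials with $\deg_x\le1000$ and $\deg\le0.9\Delta(M)$. There are $k,j\in[M/4,3M/4]$ with $k+j=M$, both congruent to one of $3,\dots,8$ modulo $10$, whose cells carry nonzero real multiples of $\nu$ and $\nu'$.

\emph{(ii)} Every $u\in\cP$ with $\deg_xu\le2000$ and $\deg u\le1.7\Delta(M)$ is the value of a central form $U^M_u$ of level $M$. The map $u\mapsto U_u^M$ is real-linear, with moderate norm. If $X_k$ occurs in $U^M_u$, then $\beta_{k+1}=\beta_k$ and $\deg\beta_k\le\deg u+O(M^{1/100})$.
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly among the allowed ones. There is an interval $I\subset[M/4,M/3]$ of length $\gtrsim\sqrt M$ such that each of $I$ and $M-I$ lies in a single block. Fix a residue of $k$ modulo $80$ for which $k$ and $M-k$ are both congruent to one of $3,\dots,8$ modulo $10$. This is possible because the sums $6,\dots,16$ cover all residues modulo $10$. We obtain $\gtrsim\sqrt M$ pairs $(k,M-k)$ with $k\in I$, whose members all lie in different groups. The residue also fixes the factors $\lambda,\lambda'\in\{\pm1,\pm3\}$ of the two cells.

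Take $\nu,\nu'$ as in (i), allowing either of them to be zero as well. A given pair has symbols $(\lambda\nu,\lambda'\nu')$ with probability $\gtrsim\Delta(M)^{-10}\gtrsim M^{-1/10}$. So the probability that some $(\nu,\nu')$ is missed by all pairs is $O(M^{1/10}e^{-cM^{2/5}})$. By the Borel--Cantelli lemma, almost surely nothing is missed for large $M$. This proves (i).

Combine the four products $X_kX_j$ belonging to $(\nu,\nu')$, $(\nu,0)$, $(0,\nu')$, $(0,0)$ with signs $+,-,-,+$. The resulting form has value $\varepsilon\varepsilon'\lambda\lambda'\nu\nu'$, where $\varepsilon,\varepsilon'$ belong to the two blocks. Any monomial $u$ in the range of (ii) can be written as such a product $\nu\nu'$ by halving its exponents, up to rounding. This defines $U_u^M$ on a real basis of monomials, and we extend it linearly.
\end{proof}

We fix such labels. Let $\cT$ be the set of the eight \emph{tangent vectors}
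\[
(\beta_n)_n,\qquad(n\beta_n)_n,\qquad(D_j\beta_n)_n\quad(0\le j\le5),
\]
and put $\Lambda_n=D_0+n/2$. The pattern inside a group is chosen so that the symbols, whose degree is large, do not contribute to the degree of the following sums.

\begin{lemma}\label{le:cancel}
For each $\bt\in\cT$, the series $\sum_{n\ge80}x^n\bar\beta_n\bt_n$ and $\sum_{n\ge80}x^n(\Lambda_n\bar\beta_n)\bt_n$ are real slow power series.
\end{lemma}

\begin{proof}
Let $r_n$ be the term $\varepsilon\nu$ of $\beta_n$, when it is present. The terms without $r_n$ or $\bar r_n$ form a real slow series.

Consider the four modes $n=n_0+10l$, $0\le l\le3$, with a common residue in one half of a group. They share the same $g$, which does not depend on $x$. The quantity $x^nr_n/\lambda_l$ does not depend on $l$, and $D_0$ multiplies $r_n$ by an affine function of $l$. So a term linear in $r_n$ or $\bar r_n$ is $\lambda_l$ times a polynomial in $l$ of degree at most two. Such terms cancel, since $\sum_l\lambda_ll^k=0$ for $k\le2$.

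It remains to consider the terms quadratic in $r_n,\bar r_n$. They do not depend on $\eta$, and they are real unless $\bt=D_j\beta$ with $j\ge1$. For $n$ in the first half of a group, $x^{(n+40)/2}r_{n+40}$ is the conjugate of $x^{n/2}r_n$. Hence, for $\bt=D_j\beta$ with $j\ge1$, the terms of $n$ and $n+40$ cancel. No negative power of $x$ occurs, because the labels vanish below $10^4$.
\end{proof}

\subsection{The low modes and the cascades}

We set $\beta_4=\dots=\beta_{79}=0$, and choose $\beta_0,\dots,\beta_3$ so that $E/N=3/2$ identically. Let
\[
Q=\sum_{n\ge80}(2n-3)x^n|\beta_n|^2=\sum_LQ_L(\eta)x^L,\qquad h=(1-x)^{-y_3/2}\Big(\log\frac4{1-x}\Big)^{y_4/2}.
\]
Let $u_L(y)$, $v_L(y)$, $w_L(y)$ be the Taylor coefficients in $x$ of $h/(1-x)$, $1/((1-x)h)$ and $(1-x)^{-y_5}$. By Cauchy's estimate on $|x|=1-1/(2+L)$, Lemma~\ref{le:approx} applies to them. Define the real slow series
\[
h_1=(1-x)\sum_L[u_L]_Lx^L,\qquad h_2=(1-x)\sum_Lx^L\sum_{L'\le L}Q_{L'}[v_{L-L'}]_L,\qquad\varrho=Q-h_1h_2,
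\]
\[
\beta_0=\frac{h_1+h_2}{2\sqrt3},\qquad\beta_1=\frac{\varrho/x+1}2,\qquad\beta_2=\frac{h_1-h_2}{2x},\qquad\beta_3=\frac{\varrho/x-1}{2\sqrt3\,x}.
\]
Then $\sum_{n\le3}(2n-3)x^n\beta_n^2=-h_1h_2-\varrho=-Q$. Therefore
\begin{equation}\label{eq:NE}
\sum_nnx^n|\beta_n|^2=\tfrac32\,\cN,\qquad\text{where}\quad\cN=\sum_nx^n|\beta_n|^2 .
\end{equation}
The series $\cN$ is slow. It is positive, since $\beta_1$ and $\beta_3$ cannot both vanish. With a large integer $L_0$, to be fixed last, our trajectories are
\begin{equation}\label{eq:traj}
\alpha_n=\cN^{-1/2}x^{n/2}\beta_n(x,\eta),\qquad\dot x=x\psi,\qquad\dot\eta=0,\qquad\psi=x^{L_0}(1-x)\sum_L[w_L]_Lx^L .
\end{equation}
They have $N=1$ and $E=3/2$.

\begin{lemma}\label{le:traj}
For each $(\gamma,z)$ in Theorem~\ref{th:main}, one of the trajectories \eqref{eq:traj} has all the asymptotic properties stated there.
\end{lemma}

\begin{proof}
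Take $\eta=\eta(y)$ with $y_1=\gamma$, $y_5=1/z$ and
\[
(y_2,y_3,y_4)=\begin{cases}\big((2\Gamma(\gamma+2))^{-1/2},\ \gamma+2,\ 0\big),&\gamma>-2,\\ (2^{-1/2},\ 0,\ 1),&\gamma=-2,\\ (1,\ 0,\ 0),&\gamma<-2.\end{cases}
\]
Then $|y|_\infty\le\sup\omega$. By Lemma~\ref{le:approx}, $\psi\sim(1-x)^{1-1/z}$ as $x\to1$. If $x(0)$ is close enough to $1$, then $x$ increases to $1$ in a finite time $T$, and $1-x\asymp(T-t)^z$.

The block containing $n$ has length $O(\sqrt n)$, and $\varepsilon=O(n^{(\gamma-1)/2})$ on it. Hence $\beta_n=y_2n^{\gamma/2}(1+O(n^{-1/2}))$ uniformly for $x\in[x(0),1]$. This is \eqref{eq:main} with $c=y_2\cN^{-1/2}$. At this $\eta$ the $Q_L$ are polynomially bounded, so Lemma~\ref{le:approx} also gives
\[
h_1=h+O(1-x),\qquad h_2=Q/h+O(1-x).
\]

If $\gamma<-2$, then $h=1$ and $Q$ is continuous up to $x=1$. So $\cN$ has a finite positive limit.

If $\gamma\ge-2$, then $Q\sim2y_2^2\sum n^{\gamma+1}x^n\sim h^2\to\infty$. It follows that $\beta_0\sim h/\sqrt3$, that $\beta_1,\beta_2,\beta_3=o(h)$, and that $\sum_{n\ge80}x^n|\beta_n|^2=o(Q)$. Thus $\cN\sim\beta_0^2\sim h^2/3$, and the trajectory condenses. In all cases $H^\xi\to\infty$ for large $\xi$.
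\end{proof}

\subsection{Forces that annihilate the tangent vectors}

It remains to find couplings for which \eqref{eq:traj} solves \eqref{eq:res}. For a linear or quadratic form $V$ write $dV=\sum_n\partial_nV(\beta)\,dX_n$. A \emph{force} is an expression $f=\sum f_n\,dX_n$, and we set $\jb{f,\bt}=\sum f_n\bt_n$.

We build $\mathcal H$ from \emph{terms} $\overline{U(\alpha)}V(\alpha)+U(\alpha)\overline{V(\alpha)}$, where $U$ and $V$ are forms of the same level $M$ and $U$ is central. Such a term has the real symmetric couplings $2(U_{nm}V_{kj}+V_{nm}U_{kj})$, which vanish unless three indices are at least $M/4$. Along \eqref{eq:traj}, its derivative with respect to $\alpha_n$ is $\cN^{-3/2}x^{-n/2}$ times the $n$th component of
\begin{equation}\label{eq:force}
x^M\Big(\overline{U(\beta)}\,dV+\overline{V(\beta)}\,dU\Big).
\end{equation}
Call a force \emph{realizable} if it is a sum of expressions \eqref{eq:force} for which $\sum\|U\|\|V\|$ is moderate at each level. Such sums converge absolutely for $0<x<1$. Equation \eqref{eq:res} is equivalent to $-i\dot{\bar\alpha}_n=\partial\mathcal H/\partial\alpha_n$. So we have to realize the force
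\begin{equation}\label{eq:target}
f^*_n=-i\psi\,x^n\Big(\cN\,\Lambda_n\bar\beta_n-\tfrac12(D_0\cN)\,\bar\beta_n\Big).
\end{equation}

Let $L_1$ be a large constant. A force is \emph{admissible} if
\[
f=\sum_{L\ge L_1}\ \sum_{80\le n\le L}x^LF_{n,L}(\eta)\,dX_n,
\]
where the $F_{n,L}$ are trigonometric polynomials whose norms are moderate in $L$, and
\begin{equation}\label{eq:adm}
\deg F\le1.2\Delta(L),\qquad\deg(Fu)\le1.2\Delta(L)
\end{equation}
for every monomial $F$ of $F_{n,L}$ and every monomial $u$ of $\beta_n$. The following proposition is the main step of the proof.

\begin{proposition}\label{pr:key}
If $L_1$ is large enough, every admissible force $f$ with $\jb{f,\bt}=0$ for all $\bt\in\cT$ is realizable.
\end{proposition}

\begin{proof}
Say that a real linear form $\ell=\sum a_nX_n$ has \emph{value} $v$ and \emph{position} $\pi$ if $\sum a_n\beta_n=v$ and $\sum na_n\beta_n=\pi v$. The form $X_n$ has value $\beta_n$ and position $n$. For a cell $C$ with first mode $k$ and symbol $\nu$, put
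\[
e_C=\frac{2X_{k+1}-X_k-X_{k+2}}{2\varepsilon},\qquad\ell_C=\frac{X_{k+4}-2X_{k+2}+X_k}{\varepsilon}.
\]
By \eqref{eq:beta}, $e_C$ has value $1$ and position $k+1$, while $\ell_C$ has value $\nu$ and position $k+4$.

\medskip\noindent\emph{Step 1: a projection.}
Fix eight \emph{reference forms}: the $e_C$ of the first two cells, and six forms $\ell_C$ whose symbols are nonzero real multiples of $x,e^{i\eta_1},\dots,e^{i\eta_5}$. These exist by Lemma~\ref{le:read}. A form of value $v$ and position $\pi$ pairs with $\cT$ to give $(v,\pi v,D_0v,\dots,D_5v)$. For the reference forms, the matrix of these pairings is block triangular, and its determinant is a nonzero multiple of a monomial. So their $\cP$-span has a basis $(\zeta_\bt)$ dual to $\cT$. Define
\[
\Pi f=f-\sum_{\bt\in\cT}\jb{f,\bt}\,\zeta_\bt .
\]
This map is $\cP$-linear and kills the differentials of the reference forms. If $V$ is a form of level $M$ with value $v$, then $dV$ pairs with $\cT$ to give $(2v,Mv,D_0v,\dots,D_5v)$. Hence $\Pi\,dV=dV$ whenever $v=0$.

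Fix $L\ge L_1$. Call $w\in\cP$ a \emph{multiplier} if $\deg_xw\le1500$ and $\deg w\le1.5\Delta(L)$. Write $f\approx f'$ if
\[
\Pi(f-f')=\sum_aw_a\,dV_a,
\]
where the $w_a$ are multipliers, the $V_a$ are forms of value zero with levels in $[L-200,L+200]$, and $\sum\|w_a\|\|V_a\|$ is moderate. If $V_a$ has level $M$, then $x^Lw_a\,dV_a$ is the expression \eqref{eq:force} for $V=V_a$ and $U=U^M_u$ with $u=x^{L-M}\bar w_a$. We claim that
\begin{equation}\label{eq:claim}
F\,dX_n\approx0
\end{equation}
for $80\le n\le L$ and every monomial $F(\eta)$ satisfying \eqref{eq:adm}, with uniform moderate bounds. This suffices. Indeed $f=\Pi f=\sum_{L,n}x^L\Pi(F_{n,L}\,dX_n)$, and each level receives contributions from at most $401$ values of $L$.

In the rest of the proof $w$ denotes a multiplier of moderate norm. There is a fixed number of stages, and each combines $O(L)$ earlier relations with moderate coefficients. So all bounds remain moderate, and we only keep track of degrees.

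\medskip\noindent\emph{Step 2: reduction to values and positions.}
Let $\deg_xu\le2000$ and $\deg u\le1.5\Delta(L)$, and let $|M-L|\le200$. If a form $V$ of level $M$ has value $u$, then $V-U_u^M$ has value zero, so $w\,dV\approx w\,dU_u^M$.

Write $U_u^M=\sum a_{kj}X_kX_j$. By Lemma~\ref{le:read}(ii), replacing $X_k$ by $X_{k+1}$, or $X_j$ by $X_{j+1}$, does not change the value. For the same reason the differential of $\sum a_{kj}(X_k-X_{k+1})(X_j-X_{j+1})$ vanishes. Expanding this product gives
\[
w\,\big(dU_u^M-2\,dU_u^{M+1}+dU_u^{M+2}\big)\approx0
\]
when the three levels are within $200$ of $L$. Hence $w\,dU_u^M\approx w(A+MB)u$, where the real-linear maps $A$ and $B$ are defined by
\[
Bu=dU_u^{L+1}-dU_u^L,\qquad Au=dU_u^L-L\,Bu .
\]

Let $\ell,\ell'$ be forms of type $X_n$, $e_C$ or $\ell_C$, with values $v,v'$ and positions $\pi,\pi'\le L$. Call them \emph{opposite} if $|\pi+\pi'-L|\le100$. Apply the last relation to each product $X_kX_j$ in $\ell\ell'$, and use the linearity of $A$ and $B$. For opposite forms this gives
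\begin{equation}\label{eq:star}
w\,(v'\,d\ell+v\,d\ell')\approx w\,\big(A+(\pi+\pi')B\big)(vv'),
\end{equation}
provided that each product $\beta_k\beta_j$ has $\deg_x\le2000$ and $\deg\le1.5\Delta(L)$. This condition holds if one of the two forms is an $e_C$. It also holds for two forms $\ell_C$ whose symbols are \emph{short}, meaning that $\deg_x\le1000$ and $\deg\le0.6\Delta(L)$.

\medskip\noindent\emph{Step 3: the forms $e_C$.}
Consider the cells for which $e_C$ has position $\pi_C\le L$, and put $\chi_C=de_C-(\frac12A+\pi_CB)1$. By \eqref{eq:star}, $w\chi_C\approx-w\chi_{C'}$ when $e_C$ and $e_{C'}$ are opposite. Any two consecutive cells have a common opposite cell, and a cell near $L/2$ is opposite to itself. Therefore $w\chi_C\approx0$ for all these cells.

The first two cells satisfy $\Pi\,de_C=0$ and have different positions. It follows that
\begin{equation}\label{eq:units}
wA1\approx0,\qquad wB1\approx0,\qquad w\,de_C\approx0\quad\text{whenever }\pi_C\le L.
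\end{equation}

\medskip\noindent\emph{Step 4: a Leibniz rule.}
Let $\ell_C$ have a short symbol $\nu$ and position at most $L$. It is opposite to two forms $e_{C'}$ with different positions. So \eqref{eq:star} and \eqref{eq:units} give
\begin{equation}\label{eq:one}
wB\nu\approx0,\qquad w\,d\ell_C\approx wA\nu,
\end{equation}
if $w$ and $w\nu$ are multipliers.

Now let $\nu,\nu'$ be short monomials. Lemma~\ref{le:read}(i), at the levels $L$ and $L+20$, provides two opposite pairs $\ell_C,\ell_{C'}$ with these symbols, up to real factors. The two pairs have different values of $\pi+\pi'$. By \eqref{eq:star} and \eqref{eq:one},
\begin{equation}\label{eq:leib}
wB(\nu\nu')\approx0,\qquad wA(\nu\nu')\approx w\nu'A\nu+w\nu A\nu',
\end{equation}
if $w$, $w\nu$, $w\nu'$ and $w\nu\nu'$ are multipliers.

Applied to the reference forms, \eqref{eq:one} gives $wA\nu\approx0$ for $\nu=x$ and $\nu=e^{i\eta_j}$. Next use \eqref{eq:leib} with $\nu'=\nu^{-1}$, and then with $\nu=\nu'=i$, together with \eqref{eq:units}. We obtain
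\begin{equation}\label{eq:gen}
wA\nu\approx0\qquad\text{for }\nu\in\{i,\ x^{\pm1},\ e^{\pm i\eta_j}\},
\end{equation}
at least when $\deg_xw\le1400$ and $\deg w\le1.4\Delta(L)$.

\medskip\noindent\emph{Step 5: an arbitrary mode.}
Let $u$ be a monomial of $\beta_n$. It has $\deg_xu\le1100$ and $\deg u\le\Delta(L)$, so halving its exponents writes it as a product of two short monomials. Thus $FBu\approx0$ by \eqref{eq:leib}.

Apply the Leibniz rule to this product, and then remove the generators in \eqref{eq:gen} one at a time from each factor. Every multiplier that occurs has $\deg_x\le1100$, and each of its $\eta$-exponents lies between the corresponding exponents of $F$ and $Fu$. By \eqref{eq:adm} all these steps are allowed, and they give $FAu\approx0$.

Finally, choose $e_C$ opposite to $X_n$. By \eqref{eq:star},
\[
F\,dX_n+F\beta_n\,de_C\approx F\big(A+(n+\pi_C)B\big)\beta_n\approx0 .
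\]
Since $F\beta_n$ is a multiplier, \eqref{eq:units} yields \eqref{eq:claim}.
\end{proof}

\subsection{Construction of the couplings}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We subtract realizable forces from $f^*$ until Proposition~\ref{pr:key} applies.

\medskip\noindent\emph{The target force.}
For $n\ge80$, a monomial in the coefficient of $x^L$ in $f_n^*$ has degree $O(L^{1/100})$, apart from a possible factor $e^{-ib\cdot\eta}$ coming from the conjugate symbol $\bar\nu$. That factor has degree at most $\Delta(n)$, and it disappears on multiplication by $\nu$. Only exponents $L\ge n+L_0-O(1)$ occur. So \eqref{eq:adm} holds, and the part of $f^*$ on the modes $n\ge80$ is admissible for large $L_0$. The components $f_0^*,\dots,f_3^*$ are purely imaginary slow series, and $f^*_4=\dots=f^*_{79}=0$.

By Lemma~\ref{le:cancel}, the sums $\sum_nn^ax^n\beta_n\Lambda_n\bar\beta_n$ are real for $a=0,1$. They therefore equal $\frac12D_0\sum_nn^ax^n|\beta_n|^2$. With \eqref{eq:NE} and Lemma~\ref{le:cancel}, this shows that $f=f^*$ satisfies
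\begin{equation}\label{eq:tang}
\jb{f,\beta}=\jb{f,n\beta}=0,\qquad\jb{f,D_j\beta}\text{ is a purely imaginary slow series}\quad(0\le j\le5).
\end{equation}

Consider a term whose forms have values $u$ and $v$, one real and the other purely imaginary. Its force \eqref{eq:force} annihilates $\beta$ and $n\beta$, because $\bar uv+\bar vu=0$. Its pairing with $D_j\beta$ is
\begin{equation}\label{eq:pair}
x^M(\bar u\,D_jv+\bar v\,D_ju),
\end{equation}
which is purely imaginary. All terms used below are of this kind.

\medskip\noindent\emph{The four low modes.}
Let $r\le3$, and let $F$ be the coefficient of $x^L$ in $f_r^*$. Choose $e_C=\sum_ma_mX_m$ with position in $[L-20,L-11]$. For each of its three indices $m$, use the term with
\[
M=r+m,\qquad V=a_mX_rX_m,\qquad U=U^M_u,\quad u=x^{L-M}\bar F .
\]
The component of their total force on the mode $r$ is $x^LF\sum_ma_m\beta_m=x^LF$. All other components lie on modes $80\le n\le L-10$.

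Sum these forces over $r$ and $L$. By Lemma~\ref{le:read}(ii), the coefficient of $x^{L'}$ in each component has moderate norm and degree $O({L'}^{1/100})$. On a mode $n\ge80$ it vanishes unless $L'\ge\max(n,L_0-O(1))$, because the $\beta_r$ have poles of order at most two and the forms $U$ are central. Subtracting this realizable force from $f^*$ therefore leaves an admissible force $f'$ that satisfies \eqref{eq:tang}.

\medskip\noindent\emph{The tangential part.}
Let $\varphi,k\in\cP$ be real. Use the forms of Lemma~\ref{le:read}(ii) to build two terms of level $M$, with values $(u,v)=(\varphi/2,\,ik)$ and $(u,v)=(1/2,\,i\varphi k)$. By \eqref{eq:pair}, their total pairing with $D_j\beta$ is $ix^M\varphi D_jk$.

Write $\jb{f',D_j\beta}=i\sum_M\varphi_{j,M}(\eta)x^M$; only $M\ge L_0-O(1)$ occur. At each level $M$, use the pairs
\[
(\varphi,k)=(\varphi_{0,M}/x,\ x),\qquad(\varphi_{j,M}\cos\eta_j,\ \sin\eta_j),\qquad(-\varphi_{j,M}\sin\eta_j,\ \cos\eta_j)\qquad(1\le j\le5).
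\]
The resulting realizable force $f''$ has the same pairings with $\cT$ as $f'$. Its coefficients have degree $O(L^{1/100})$ and its forms are central, so it is admissible for large $L_0$.

\medskip\noindent\emph{Conclusion.}
Proposition~\ref{pr:key} applies to $f'-f''$. Hence $f^*$ is realizable, and every trajectory \eqref{eq:traj} solves the resulting system. The couplings do not depend on $\eta$. They are moderate, and they vanish unless $\mathfrak m\ge M/4$. This gives the bound in (a), the finite order in (b), and well-posedness by Proposition~\ref{pr:lwp}(ii). Lemma~\ref{le:traj} completes the proof.
\end{proof}

\section{Explicit systems: condensation at minimal order}

This section proves Theorem~\ref{th:min}. The condition $\kappa>-1$ is necessary by Proposition~\ref{pr:obs}, so let $\kappa>-1$. Put $q=\gamma+2\in(0,2)$, and choose $\sigma>0$ so small that
\[
\theta:=q/2+3\sigma<\min(1,q),\qquad4\sigma<\min(1,q),\qquad3\sigma-1\le\kappa .
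\]
As in \cite{BCEI}, we encode couplings by generating functions of two variables.

We work in a sector $\Omega=\{0<|1-x|<3,\ |\arg(1-x)|<2\pi/3\}$, which we shrink slightly whenever Cauchy's estimates are used. For $X,Y\in\Omega$, let $d_-$ and $d_+$ be the smaller and the larger of $|1-X|$ and $|1-Y|$. If $S$ is holomorphic in $\Omega$ and $|S|\lesssim|1-x|^{-a}$, then its Taylor coefficients satisfy $S_n=O(n^{a-1})$ \cite{FO}. For $\Phi=\sum\Phi_{nm}X^nY^m$ holomorphic in $\Omega^2$, the same proof gives
\begin{equation}\label{eq:transfer}
|\Phi|\lesssim d_-^{-q}d_+^{1-\theta}\quad\Longrightarrow\quad|\Phi_{nm}|\lesssim n^{q-1}m^{\theta-2}\qquad(n\ge m\ge4).
\end{equation}
Indeed, use Cauchy's formula with Hankel-type contours that pass around $1$ at distances $1/n$ and $1/m$. On them $|\Phi|\lesssim n^qm^{\theta-1}\,(n|1-X|)\,(m|1-Y|)$. Moreover $\int n|1-X||X|^{-n-1}|dX|\lesssim1/n$, and likewise in $Y$.

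\subsection{The trajectory}

Put $\tau=(1-x)^\sigma$ and $G_1=x^4(1-x)^{-q}$. Define $G=\sum_{n\ge4}g_n^2x^n$ by $xG'=G_1$, with $g_n>0$. Then $g_n^2\sim n^\gamma/\Gamma(q)$. We set
\[
\alpha_n=g_n\,c\,x^{n/2}\ \ (n\ge4),\qquad\alpha_1=x^{1/2}b_1,\qquad\alpha_r=i\,x^{r/2}b_r\ \ (r=0,2,3),
\]
\[
b_1=\epsilon x^4\tau b_0,\qquad b_2=\epsilon\tau^2b_0,\qquad b_3=\epsilon x^4\tau^2b_0,\qquad\dot x=x^{20}(1-x)^{1-\sigma},\qquad x(0)=\tfrac12 .
\]
Write $\rho_n=|\alpha_n|^2$, continued analytically in $x$. The functions $b_0(x)$ and $c(x)$ are determined by the conservation laws
\[
\sum_{r\le3}\rho_r+c^2G=N,\qquad\sum_{r\le3}r\rho_r+c^2G_1=1 .
\]
This is a linear system for $b_0^2$ and $c^2G_1$. The quotient $G/G_1$ is bounded in $\Omega$. Take $N>2\sup_\Omega|G/G_1|$, and then $\epsilon>0$ small. Both unknowns are then holomorphic and bounded in $\Omega$, with real parts bounded below by a positive constant. So $b_0$ and $x^2c$ are holomorphic in $\Omega$ and positive on $(0,1)$, with $|b_0|\asymp1$ and $|x^2c|\asymp|1-x|^{q/2}$.

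We have $\rho_1=O(|\tau|^2)$ and $\rho_2,\rho_3,c^2G=O(|\tau|^4)$. Hence $\rho_0=N+O(|\tau|^2)$. Since $x$ reaches $1$ in finite time, this trajectory has the shape of a condensing $\gamma$-cascade, with $H^\xi\to\infty$ for $\xi>1/2$.

\subsection{The couplings}

Consider a resonant quartet $(n,m;k,j)$ in which exactly one index belongs to $\{0,2,3\}$. With the phases chosen above, its coupling changes no phase. It produces a \emph{flux} $(n,m)\to(k,j)$, which is subtracted from $\dot\rho_n$ and $\dot\rho_m$ and added to $\dot\rho_k$ and $\dot\rho_j$. This flux equals $C_{nmkj}|\alpha_n\alpha_m\alpha_k\alpha_j|$, up to a sign and a bounded multiplicity. We use only such quartets. As no amplitude vanishes, it suffices to match all the $\dot\rho_n$.

We write $Y$ for $x$, and record the rates of the high modes in the function
\begin{equation}\label{eq:rates}
\sum_{n\ge4}\dot\rho_n(X/Y)^n=(c^2)^{\textstyle\cdot}\,G(X)+c^2\,\frac{\dot x}x\,G_1(X).
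\end{equation}
Functions without an argument are evaluated at $Y$. We use two kinds of interactions.

\medskip\noindent\emph{Exchanges.}
Let $(r,s)$ be $(0,1)$, $(1,2)$ or $(1,3)$, and let $S=\sum_{M\ge8}S_Mx^M$. Take the fluxes $(r,M-r)\to(s,M-s)$ equal to $S_Mb_rb_sc^2x^M$. They move particles from mode $r$ to mode $s$ at the rate $b_rb_sc^2S$. Their contribution to \eqref{eq:rates} is
\begin{equation}\label{eq:exch}
b_rb_sc^2\big[(Y/X)^s-(Y/X)^r\big]S(X).
\end{equation}
The couplings have size $|S_M|/(g_{M-r}g_{M-s})$. This is $O(M)$ if $|S|\lesssim|1-x|^{-q}$. Since $\mathfrak m\le3$, they then satisfy \eqref{eq:order}.

\medskip\noindent\emph{Splittings.}
Let $r\in\{0,2,3\}$, and let $\Phi(X,Y)$ be symmetric and divisible by $X^4Y^4$. For each ordered pair $(k,j)$, take the flux $(r,k+j-r)\to(k,j)$ equal to $\frac12\Phi_{kj}b_rc^3x^{k+j}$. These fluxes contribute $-\frac12b_rc^3\Phi(Y,Y)$ to $\dot\rho_r$. Their contribution to \eqref{eq:rates} is
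\begin{equation}\label{eq:split}
b_rc^3\big[\Phi(X,Y)-\tfrac12(Y/X)^r\Phi(X,X)\big].
\end{equation}
The couplings have size $|\Phi_{kj}|/(g_kg_jg_{k+j-r})$. Under the coefficient bound in \eqref{eq:transfer}, this is $O(k\,j^{3\sigma-1})$ for $k\ge j$. They then satisfy \eqref{eq:order} as well.

\medskip\noindent\emph{Matching the low modes.}
Use the three exchanges with
\[
S_{01}=-\frac{\dot\rho_0}{b_0b_1c^2},\qquad S_{12}=\frac{\dot\rho_2}{b_1b_2c^2},\qquad S_{13}=\frac{\dot\rho_3+(c^2G)^{\textstyle\cdot}}{b_1b_3c^2}.
\]
By Cauchy's estimates, a time derivative costs one factor of $\tau$. So the numerators are $O(|\tau|)$, $O(|\tau|^3)$ and $O(|\tau|^3)$, and $|S_{rs}|\lesssim|1-x|^{-q}$. Each $S_{rs}$ vanishes at $0$ to order at least $16$.

Add the splitting with $r=3$ and the function $\Theta(X,Y)+\Theta(Y,X)$, where
\[
\Theta(X,Y)=u(Y)G(X)+w(Y)G_1(X),\qquad u=\frac{(c^2)^{\textstyle\cdot}}{b_3c^3},\qquad w=\frac{\dot x}{x\,b_3c}.
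\]
Both $u$ and $w$ vanish at $0$ to order at least $16$, and $|u|\lesssim|1-x|^{-\theta}$, $|w|\lesssim|1-x|^{1-\theta}$. Thus $u_n=O(n^{\theta-1})$ and $w_n=O(n^{\theta-2})$. As $\theta<q$, the coefficient bound in \eqref{eq:transfer} holds for this splitting.

This splitting contributes $-(c^2G)^{\textstyle\cdot}$ to $\dot\rho_3$. So $\dot\rho_0$, $\dot\rho_2$ and $\dot\rho_3$ are now matched. The rate obtained for mode $1$ is $-\dot\rho_0-\dot\rho_2-\dot\rho_3-(c^2G)^{\textstyle\cdot}=\dot\rho_1$, so it is matched too.

\medskip\noindent\emph{Matching the high modes.}
The right side of \eqref{eq:rates} equals $b_3c^3\Theta(X,Y)$. Subtract the contributions \eqref{eq:exch} and \eqref{eq:split} obtained so far, and write the remainder as $b_0c^3P(X,Y)$. With $\tilde G=G/x^3$ and $\tilde G_1=G_1/x^3$,
\begin{align*}
P={}&\epsilon Y^7\tau^2\Big[u(X)\big(\tilde G(X)-\tilde G(Y)\big)+w(X)\big(\tilde G_1(X)-\tilde G_1(Y)\big)\Big]\\
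&-\sum_{(r,s)}\frac{b_rb_s}{b_0c}\big[(Y/X)^s-(Y/X)^r\big]S_{rs}(X).
\end{align*}
This function is holomorphic in $\Omega^2$ and divisible by $X^4Y^4$. The trajectory and all the fluxes conserve $N$ and $E$, and the low modes are already matched. Therefore $P=\partial_XP=0$ on the diagonal $X=Y$. In other words, $P$ vanishes there to second order.

Integrating $|\tilde G'|\lesssim|1-x|^{-q}$ along an arc and a radius centred at $1$ gives $|\tilde G(X)-\tilde G(Y)|\lesssim d_-^{\theta-q}d_+^{1-\theta}$. Also $|\tilde G_1|\lesssim d_-^{-q}$ at both points. Each term in the sum over $(r,s)$ is $O(|1-Y|^{4\sigma-\theta}\,d_+\,|1-X|^{-q})$. Since $\theta<q$, these bounds give
\[
|P|\lesssim d_-^{-q}\,d_+^{1-\theta+2\sigma}.
\]
The function $v=b_2/b_0=\epsilon(1-x)^{2\sigma}$ satisfies $|v(X)-v(Y)|\gtrsim d_+^{2\sigma-1}|X-Y|$ in $\Omega^2$. Put
\[
\Psi(X,Y)=\frac{P(X,Y)-P(Y,X)}{v(Y)-v(X)},\qquad\Phi=P-v(Y)\Psi .
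\]
Both functions are holomorphic, symmetric and divisible by $X^4Y^4$. Both vanish on the diagonal, because $P$ does so to second order. They are $O(d_-^{-q}d_+^{1-\theta})$ where $|X-Y|$ exceeds a small multiple of $d_+$. By the maximum principle in $X$, the same bound holds near the diagonal, so \eqref{eq:transfer} applies to both.

Add the splitting with $r=0$ and $\Phi$, and the splitting with $r=2$ and $\Psi$. They do not affect the low modes, and by \eqref{eq:split} they contribute $b_0c^3(\Phi+v\Psi)=b_0c^3P$. All equations now hold, and all couplings are real and have order $\kappa$. This proves Theorem~\ref{th:min}.\qed

\section{Discussion and conclusions}

Theorem~\ref{th:main} answers the question of \cite{BG} on the variety of power laws: a single fully resonant system can develop all of them, and the initial data select the exponent. Coherent condensation in finite time is not tied to the exponent $-3/2$ either. It is possible exactly for $\gamma\ge-2$. What the size of the couplings does give is a lower bound on the exponent, namely $\gamma>-4-2\kappa$ at order $\kappa$.

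Several questions remain open. The necessary conditions of Proposition~\ref{pr:obs} are shown to be sufficient only for $-2<\gamma<0$, and the order obtained in section~\ref{sec:univ} is much larger than they require. We do not know whether one system of finite order can display a whole half-line of exponents. We also do not claim that the cascades are stable. Finally, our couplings are designed for the purpose, and those of section~\ref{sec:univ} are highly irregular. The results show that a rule selecting the exponent in physical models must use more than the resonant structure, the conservation laws and polynomial bounds on the couplings.

\end{document}
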